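\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bv}{\bm{v}}
\newcommand{\er}{\bm{\varepsilon}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\mathsf{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\title{Modified Patankar multistep methods with one linear solve per step: vanishing data, stiff convergence and stability barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modified Patankar linear multistep methods are known to converge with order $p$ for non-negative coefficients and positive data, at the price of $p$ linear systems per step. We prove that one linear system suffices, that the rate coefficients may have any sign, and that the error bound holds uniformly for all non-negative data. For every order $p$ and dimension $N$ we then construct such a scheme which is globally stable on all linear production-destruction systems, for every step size, with an order $p$ error bound independent of the stiffness and of the final time. For $p\geq3$ the number of steps must grow with $N$, whereas a single scheme works in all dimensions under detailed balance.
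\end{abstract}

\section{Introduction}
This paper concerns fully conservative Production-Destruction Systems (PDS)
\begin{equation}\label{eq:PDS}
y_i'(t)=\sum_{j=1}^N\big(p_{ij}(\by(t))-p_{ji}(\by(t))\big),\qquad i=1,\dots,N,\qquad \by(0)\geq 0,
\end{equation}
in which $N\geq2$, $p_{ij}\geq0$ is the rate at which constituent $j$ turns into constituent $i$, and $p_{ii}=0$. Let $P=\{p_{ij}\}$ and $\be=(1,\dots,1)^\tr$. For a matrix $F$ with zero diagonal we put $\cL(F)=F-\diag(F^\tr\be)$. Then \eqref{eq:PDS} reads $\by'=\cL(P(\by))\be$, and the mass $\eta=\be^\tr\by(t)>0$ is constant. An integrator is unconditionally positive and conservative if it keeps the approximations positive, with mass $\eta$, for every step size. Linear methods with these properties have order at most one \cite{BC}.

Modified Patankar schemes avoid this restriction by weighting each rate with the ratio of the unknown to a Patankar Weight Denominator (PWD). They were introduced in \cite{BDM} and developed for Runge--Kutta methods in \cite{KM} and for deferred correction, to arbitrary order, in \cite{OT}. Multistep versions of low order appear in \cite{FS,ZHY}; those of \cite{ZHY} have explicit PWDs. The general class of Modified Patankar Linear Multistep (MPLM) methods is due to Izzo, Messina, Pezzella and Vecchio \cite{IMPV}. Their main result \cite[Theorems 3.5 and 3.6]{IMPV} gives convergence of order $p$ for explicit methods with non-negative coefficients, with PWDs obtained from $p-1$ embedded linear systems. The constant in their estimate depends on the stiffness and on a positive lower bound for the solution. Negative coefficients and stability are left there as open questions.

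Both dependences matter. Torlo, \"Offner and Ranocha \cite{TOR} showed that many Patankar-type schemes lose order when an initial component tends to zero, and a related loss for semi-discrete linear PDEs is studied in \cite{OH}. The stability theory of Runge--Kutta and deferred correction variants \cite{IKM1,IKM2,IO} is local near positive steady states, and local stability need not be global \cite{IKMS}. Other routes to positivity include projection \cite{Sandu}, the clipping and scaling of implicit Runge--Kutta stages \cite{NGSS}, and the exponential deferred correction methods of \cite{Pez}, which are not designed to conserve mass. We know of no modified Patankar scheme of high order for which global stability, or an error bound uniform in the stiffness, has been proved.

Our purpose is to remove these restrictions as far as this is possible with a \emph{single} linear system per step. We prove the following.
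\begin{itemize}
\item Order $p$ convergence holds for rate coefficients of any sign and uniformly for non-negative data. In particular, $p$ steps suffice for order $p$ (Theorems \ref{thm:conv} and \ref{thm:extrap}).
\item For all $p\geq2$ and $N$ there is a scheme which is globally stable on every linear PDS $\by'=A\by$ of dimension $N$ and satisfies, for every $h>0$,
\[
\sup_{n\geq0}\|\by^n-\by(t_n)\|_1\leq C(p,N)\big(\text{starting error}+h^p\|A^p\by(0)\|_1\big)
\]
(Theorem \ref{thm:linear}). Non-stiff nonlinear terms may be added under a condition on the solution (Theorem \ref{thm:semi}). Under detailed balance the scheme can be chosen independently of $N$ (Theorem \ref{thm:balance}).
\item For schemes with component-wise PWDs, unconditional stability in all dimensions at once is possible for order two and impossible for higher orders. Unconditional stability on all nonlinear PDS is impossible (Theorems \ref{thm:barrier} and \ref{thm:second}).
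\end{itemize}
Section \ref{sec:scheme} defines the schemes and Section \ref{sec:conv} contains the convergence analysis. Stiff systems are treated in Section \ref{sec:stiff} and the barriers in Section \ref{sec:barrier}. Section \ref{sec:tests} applies the results to the test problems of \cite{IMPV}, and Section \ref{sec:concl} lists what remains open.

\section{The MPLM scheme with signed coefficients}\label{sec:scheme}
Inequalities, products, quotients, maxima, moduli and positive parts $[\,\cdot\,]^+$ of vectors are taken entry by entry, and so are inequalities and positive parts of matrices. We write $\|\cdot\|$ for the $1$-norm and its induced matrix norm, and $\|F\|_\Sigma=\sum_{i,j}|F_{ij}|$. We shall often use
\begin{equation}\label{eq:L}
\be^\tr\cL(F)=\bm0^\tr,\qquad\qquad \|\cL(F)\bv\|\leq2\sum_{i,j}|F_{ij}|\,|v_j|.
\end{equation}

Let $\alpha_1,\dots,\alpha_k\geq0$ and $\beta_0,\dots,\beta_k\in\mathbb R$ define a Linear Multistep (LM) method of order $p\geq1$, that is,
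\begin{equation}\label{eq:order}
v(0)=\sum_{r=1}^k\alpha_rv(-r)+\sum_{r=0}^k\beta_rv'(-r)\qquad\text{for all polynomials $v$ of degree at most $p$.}
\end{equation}
We assume $k\geq p$, appending zero coefficients if needed, and $B:=\sum_{r=1}^k|\beta_r|>0$. By \eqref{eq:order}, $B>0$ is automatic if $\beta_0=0$ or $p\geq2$. Let $t_n=nh$. Taylor's formula, applied to a primitive of a vector- or matrix-valued function $v\in C^p$, gives in any norm
\begin{equation}\label{eq:quad}
\Big\|\sum_{r=0}^k\beta_rv(t_{n-r})-\frac1h\sum_{r=1}^k\alpha_r\int_{t_{n-r}}^{t_n}v(t)\,dt\Big\|\leq c\,h^p\max_{[t_{n-k},t_n]}\|v^{(p)}\|,
\end{equation}
where $c$ depends only on the coefficients.

\begin{defn}
Let $\by^0,\dots,\by^{k-1}$ be positive vectors of mass $\eta$. An MPLM scheme computes, for $n\geq k$,
\begin{equation}\label{eq:scheme}
F^n=\Big[\beta_0P(\bs^n)+\sum_{r=1}^k\beta_rP(\by^{n-r})\Big]^+,\qquad
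\by^n=\sum_{r=1}^k\alpha_r\by^{n-r}+h\,\cL(F^n)\frac{\by^n}{\bs^n},
\end{equation}
where the vector of PWDs $\bs^n>0$ is determined by $\by^{n-1},\dots,\by^{n-k}$.
\end{defn}

If $\beta_0=0$ and all $\beta_r\geq0$, the positive part has no effect and \eqref{eq:scheme} is the scheme of \cite{IMPV}. Negative weights are treated in \cite{OT} by exchanging the roles of production and destruction. We truncate the combined rate instead, so that a constituent never has to supply a flux that is large compared with its own size. The sign condition on the $\alpha_r$ cannot be dropped: for $P=0$ the scheme reduces to $\by^n=\sum_r\alpha_r\by^{n-r}$, which does not preserve positivity if some $\alpha_r<0$.

The first part of the next lemma is the usual M-matrix argument \cite{BDM,IMPV}.

\begin{lemma}\label{lem:pos}
For every $h>0$ the vectors $\by^n$ are well defined, positive and of mass $\eta$. Moreover, with $\bm u^n=\sum_{r=1}^k\alpha_r\by^{n-r}+h\cL(F^n)\be$,
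\begin{equation}\label{eq:key}
\by^n=\bm u^n+h\cL(F^n)\frac{\by^n-\bs^n}{\bs^n},\qquad\qquad\|\by^n-\bs^n\|\leq\|\bm u^n-\bs^n\|.
\end{equation}
\end{lemma}
\begin{proof}
The matrix $M=I-h\cL(F^n)\diag(\bs^n)^{-1}$ has non-positive off-diagonal entries and $\be^\tr M=\be^\tr$. It is therefore a non-singular M-matrix, with $M^{-1}\geq0$ and $\be^\tr M^{-1}=\be^\tr$. Since $\by^n=M^{-1}\sum_r\alpha_r\by^{n-r}$ and $\sum_r\alpha_r=1$, positivity and conservation follow by induction. The identity in \eqref{eq:key} restates \eqref{eq:scheme} and is equivalent to $M(\by^n-\bs^n)=\bm u^n-\bs^n$. The inequality follows from $\|M^{-1}\|=1$.
\end{proof}

The exact solution may have zero components although the starting values are positive. Given any approximation $\bv$ of $\by(t_l)$ and any $\nu>0$, one may take
\begin{equation}\label{eq:start}
\by^l=\eta\,\frac{[\bv]^++\nu\be}{\|[\bv]^++\nu\be\|},\qquad\text{for which}\qquad\|\by^l-\by(t_l)\|\leq2\big(\|\bv-\by(t_l)\|+N\nu\big).
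\end{equation}
None of the constants below depends on $\nu$.

\section{Error analysis and convergence}\label{sec:conv}
Let $\by(t)\geq0$ solve \eqref{eq:PDS} on $[0,T]$, and put
\[
\er^n=\by^n-\by(t_n),\qquad\qquad E_n=\max_{0\leq l\leq n}\|\er^l\|.
\]
For $\delta>0$, let $\Omega$ be the set of non-negative vectors within distance $\delta$ of the trajectory. We assume that
\begin{enumerate}[label=$\mathrm{h}_{\arabic*})$]
\item\label{h1} $\|P(\bv)-P(\bm w)\|_\Sigma\leq L\|\bv-\bm w\|$ for $\bv,\bm w\in\Omega$;
\item\label{h2} $\sum_ip_{ij}(\bv)\leq Kv_j$ for $\bv\in\Omega$ and all $j$;
\item\label{h3} $P(\by(\cdot))\in C^p([0,T])$, with $\|\frac{d^p}{dt^p}P(\by(t))\|_\Sigma\leq H$ and $\|\by^{(p)}(t)\|\leq H$.
\end{enumerate}
These assumptions hold for small $\delta$ in the setting of \cite{IMPV}, where the solution is positive and $P$ is $C^p$ near it. They also hold if
\begin{equation}\label{eq:natural}
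P\in C^p([0,\infty)^N)\qquad\text{and}\qquad p_{ij}(\bv)=0\ \text{ whenever } v_j=0.
\end{equation}
In that case one can take $\delta=1$, and the same $L,K,H$ serve for all non-negative initial values of mass $\eta$.

We begin with general PWDs. Besides accuracy, they need only satisfy a lower bound.

\begin{theorem}\label{thm:conv}
Assume \ref{h1}--\ref{h3}. Suppose that there are constants $\kappa>0$, $\Lambda\geq1$ and $h_1>0$ such that, for $h\leq h_1$ and $k\leq n\leq T/h$, the inequality $\Lambda(E_{n-1}+h^p)\leq\delta$ implies
\begin{equation}\label{eq:cond}
\bs^n\geq\frac{\kappa}{B}\sum_{r=1}^k|\beta_r|\,\by^{n-r}\qquad\text{and}\qquad\|\bs^n-\by(t_n)\|\leq\Lambda(E_{n-1}+h^p).
\end{equation}
Then there are $c_0,C>0$ such that, if $h+E_{k-1}\leq c_0$,
\begin{equation}\label{eq:bound}
\max_{0\leq n\leq T/h}\|\by^n-\by(t_n)\|\leq C\,(E_{k-1}+h^p).
\end{equation}
They depend only on the LM coefficients and on $\kappa,\Lambda,h_1,\delta,L,K,H,T$.
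\end{theorem}
\begin{proof}
Let $h\leq\min\{1,h_1\}$ and $D_n=E_n+h^p$. Suppose that $\Lambda D_{n-1}\leq\delta$, so that $\bs^n,\by^{n-1},\dots,\by^{n-k}\in\Omega$. The matrix
\[
\bar P^n=\frac1h\sum_{r=1}^k\alpha_r\int_{t_{n-r}}^{t_n}P(\by(t))\,dt
\]
is non-negative, and $\by(t_n)=\sum_r\alpha_r\by(t_{n-r})+h\cL(\bar P^n)\be$. Taking positive parts does not increase the distance to a non-negative matrix. Hence \ref{h1}, \eqref{eq:quad} and \eqref{eq:cond} give
\[
\|F^n-\bar P^n\|_\Sigma\leq C_1D_{n-1},\qquad C_1=L(|\beta_0|\Lambda+B)+cH.
\]
By \eqref{eq:L} and \eqref{eq:cond}, it follows that
\[
\|\bm u^n-\by(t_n)\|\leq E_{n-1}+2hC_1D_{n-1},\qquad\|\bm u^n-\bs^n\|\leq(1+2C_1+\Lambda)D_{n-1}.
\]
Next, \ref{h2} and the lower bound in \eqref{eq:cond} yield
\begin{equation}\label{eq:outflow}
\sum_iF^n_{ij}\leq K\Big(|\beta_0|\sigma_j^n+\sum_{r=1}^k|\beta_r|y_j^{n-r}\Big)\leq K\Big(|\beta_0|+\frac B\kappa\Big)\sigma_j^n.
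\end{equation}
From \eqref{eq:L} and \eqref{eq:key} we then get $\|\by^n-\bm u^n\|\leq2hK(|\beta_0|+B/\kappa)\|\bm u^n-\bs^n\|$. Altogether,
\[
D_n\leq(1+C_2h)D_{n-1},\qquad C_2=2C_1+2K(|\beta_0|+B/\kappa)(1+2C_1+\Lambda).
\]
Choose $c_0\leq\min\{1,h_1\}$ with $\Lambda\exp(C_2T)c_0\leq\delta$. By induction, $D_n\leq\exp(C_2t_n)D_{k-1}$ and $\Lambda D_n\leq\delta$ for all $k-1\leq n\leq T/h$.
\end{proof}

For a positive solution and small $\delta$, the first condition in \eqref{eq:cond} follows from the second with a suitable $\kappa$. The second holds if the PWDs are consistent of order $p$ and Lipschitz continuous, uniformly in $h$. Thus Theorem \ref{thm:conv} extends \cite[Theorem 3.5]{IMPV}.

\subsection{The $\sigma$-extrapolation technique}
PWDs satisfying \eqref{eq:cond} can be obtained without solving any system. Fix $0<\kappa<1$ and define
\begin{equation}\label{eq:sigma}
\bs^n=\max\Big\{\sum_{r=1}^p(-1)^{r-1}\binom pr\by^{n-r},\ \sum_{r=1}^k\gamma_r\by^{n-r}\Big\},\qquad\gamma_r=\kappa\frac{|\beta_r|}{B}.
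\end{equation}
The first argument is the polynomial extrapolation of the last $p$ values. The second is a positive floor. Its effect on the exact solution is measured by
\begin{equation}\label{eq:phi}
\bm\varphi^n=\Big[\sum_{r=1}^k\gamma_r\by(t_{n-r})-\by(t_n)\Big]^+.
\end{equation}
We denote by $\nabla^p$ the $p$-th backward difference, so that $\|\nabla^p\by(t_n)\|\leq h^p\max\|\by^{(p)}\|$ in any norm.

\begin{lemma}\label{lem:sigma}
The PWDs \eqref{eq:sigma} satisfy
\begin{equation}\label{eq:sigmaerr}
|\bs^n-\by(t_n)|\leq\sum_{r=1}^k\Big(\binom pr+\gamma_r\Big)|\er^{n-r}|+|\nabla^p\by(t_n)|+\bm\varphi^n,
\end{equation}
and the coefficients in the sum add up to less than $2^p$. If $\by'\geq-K\by$ with $K\geq0$, and $\kappa\exp(Kkh)\leq1$, then $\bm\varphi^n=\bm0$.
\end{lemma}
\begin{proof}
Let $\bm x^n$ be the first argument of the maximum. Then
\[
\bm x^n-\by(t_n)=\sum_{r=1}^p(-1)^{r-1}\binom pr\er^{n-r}-\nabla^p\by(t_n).
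\]
We have $\by(t_n)-\bs^n\leq|\bm x^n-\by(t_n)|$ and $\bs^n-\by(t_n)\leq\max\{|\bm x^n-\by(t_n)|,\ \sum_r\gamma_r|\er^{n-r}|+\bm\varphi^n\}$, which gives \eqref{eq:sigmaerr}. The coefficients add up to $2^p-1+\kappa$. Finally, $\by'\geq-K\by$ implies $\by(t_{n-r})\leq\exp(Kkh)\by(t_n)$.
\end{proof}

\begin{theorem}\label{thm:extrap}
Under \ref{h1}--\ref{h3}, the scheme \eqref{eq:scheme} with the PWDs \eqref{eq:sigma} satisfies \eqref{eq:bound} for $h+E_{k-1}\leq c_0$. If \eqref{eq:natural} holds, then $c_0$ and $C$ are the same for all non-negative initial values of mass $\eta$.
\end{theorem}
\begin{proof}
By \ref{h2}, $\by'\geq-K\by$. Choose $h_1$ with $\kappa\exp(Kkh_1)\leq1$. Lemma \ref{lem:sigma} gives \eqref{eq:cond} with $\Lambda=\max\{2^p,H\}$, and Theorem \ref{thm:conv} applies.
\end{proof}

With the Adams--Bashforth coefficients, Theorem \ref{thm:extrap} provides order $p$ with $k=p$ steps, one evaluation of $P$ and one linear system per step. By Dahlquist's first barrier, no explicit convergent LM method has order $p$ with fewer steps. For comparison, the sixth order scheme of \cite{IMPV} uses ten steps and six linear systems.

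\section{Stiff systems}\label{sec:stiff}
We now consider rates of the form
\begin{equation}\label{eq:split}
p_{ij}(\bv)=a_{ij}v_j+q_{ij}(\bv),\qquad a_{ij}\geq0,\quad q_{ij}\geq0,\quad i\neq j,
\end{equation}
with no bound on the $a_{ij}$. Let $A$ be the matrix with off-diagonal entries $a_{ij}$ and zero column sums, and let $Q=\{q_{ij}\}$, with zero diagonal. The PDS is $\by'=A\by+\cL(Q(\by))\be$, and it is called linear if $Q=0$. The scheme uses only $P$; the splitting serves the analysis.

For every $\alpha<\pi/2$ there are $A(\alpha)$-stable LM methods of any order \cite{GS}. This does not suffice here, because \eqref{eq:scheme} is nonlinear even on linear problems. We therefore choose coefficients so close to those of the implicit Euler method that both the high order correction and the Patankar weights can be treated as a small perturbation of it.

\begin{defn}
Let $p,m\geq2$, and let $\ell_0,\dots,\ell_{p-1}$ be the Lagrange basis for the nodes $0,\dots,p-1$. The scheme MPA$(p,m,\kappa)$ is \eqref{eq:scheme}, \eqref{eq:sigma} with $k=(p-1)m$ and
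\[
\alpha_1=1,\qquad\qquad\beta_{lm}=\int_0^1\ell_l(s/m)\,ds,\quad l=0,\dots,p-1,
\]
all other coefficients being zero.
\end{defn}

This is the Adams--Moulton formula with its nodes placed $m$ steps apart, and it satisfies \eqref{eq:order}. Only $p$ of the $\beta_r$ are non-zero, whatever $m$ is. For $0\leq s\leq1$ and $l\geq1$,
\[
|\ell_l(s)|=\frac{\prod_{i\neq l}|s-i|}{l!\,(p-1-l)!}\leq s\binom{p-1}{l}.
\]
Together with $\sum_{r=0}^k\beta_r=1$, this gives
\begin{equation}\label{eq:small}
|\beta_0-1|\leq B\leq2^{p-2}/m.
\end{equation}

\subsection{Preparatory results}
Put $R=(I-hA)^{-1}$ and $Z_j=R^{j+1}-R^j$ for $j\geq0$. The matrices $R$ and $\exp(tA)$ are non-negative with unit column sums, so they have norm one. The first lemma writes the error as the response of the implicit Euler method to a perturbation.

\begin{lemma}\label{lem:rec}
Let $G\geq1$ and $m\geq4^pG/\kappa$. Apply MPA$(p,m,\kappa)$ to \eqref{eq:split}, and let $\by(t)$ be any non-negative solution. Then, for all $h>0$ and $n\geq k$,
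\begin{equation}\label{eq:rec}
\er^n=R^{n-k+1}\er^{k-1}+\sum_{l=k}^nZ_{n-l}\,\bm g^l+h\sum_{l=k}^nR^{n-l+1}\bm b^l,
\end{equation}
where $\bm b^n$ is given by \eqref{eq:b} and vanishes if $Q=0$, and
\begin{equation}\label{eq:g}
|\bm g^n|\leq\sum_{r=0}^k\omega_r|\er^{n-r}|+\bm\rho^n,\qquad\sum_{r=0}^k\omega_r\leq\frac1{2G},\qquad\bm\rho^n=|\bm\tau^n|+|\nabla^p\by(t_n)|+\bm\varphi^n.
\end{equation}
Here the $\omega_r\geq0$ depend only on the scheme, and $\bm\tau^n=\sum_{r=0}^k\beta_r\by(t_{n-r})-\frac1h\int_{t_{n-1}}^{t_n}\by(t)\,dt$.
\end{lemma}
\begin{proof}
Let $\vartheta=B/\kappa$. By \eqref{eq:small}, $B\leq\vartheta\leq2^{-p-2}/G$. Put $\bm c^n=\sum_{r=1}^k\beta_r\by^{n-r}$. The floor in \eqref{eq:sigma} gives $|\bm c^n|\leq\vartheta\bs^n$, and so
\[
\tilde{\bm z}^n:=\beta_0\bs^n+\bm c^n\geq(1-B-\vartheta)\bs^n>0.
\]
With $\tilde Q^n=\beta_0Q(\bs^n)+\sum_{r=1}^k\beta_rQ(\by^{n-r})$ we have, for $i\neq j$,
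\begin{equation}\label{eq:Fhat}
F^n_{ij}=a_{ij}\tilde z_j^n+\hat F_{ij}^n,\qquad\hat F^n_{ij}=\max\{\tilde Q^n_{ij},-a_{ij}\tilde z^n_j\}.
\end{equation}
We set $\hat F^n_{ii}=0$. Note that $\hat F^n=0$ if $Q=0$. The scheme becomes
\[
\by^n-\by^{n-1}=hA\Big(\sum_{r=0}^k\beta_r\by^{n-r}+\frac{\bm c^n}{\bs^n}(\by^n-\bs^n)\Big)+h\cL(\hat F^n)\frac{\by^n}{\bs^n}.
\]
Let $\bar Q^n\geq0$ be the mean of $Q(\by(t))$ over $[t_{n-1},t_n]$. Subtracting the integral of the differential equation over this interval, we find $\er^n-\er^{n-1}=hA(\er^n+\bm g^n)+h\bm b^n$, where
\begin{align}
\bm g^n&=(\beta_0-1)\er^n+\sum_{r=1}^k\beta_r\er^{n-r}+\bm\tau^n+\frac{\bm c^n}{\bs^n}(\by^n-\bs^n),\notag\\
\bm b^n&=\cL(\hat F^n-\bar Q^n)\be+\cL(\hat F^n)\frac{\by^n-\bs^n}{\bs^n}.\label{eq:b}
\end{align}
Since $hRA=R-I$, this is $\er^n=R\er^{n-1}+(R-I)\bm g^n+hR\bm b^n$, and iteration gives \eqref{eq:rec}. The modulus of the last term of $\bm g^n$ is at most $\vartheta(|\er^n|+|\bs^n-\by(t_n)|)$. Lemma \ref{lem:sigma} then yields \eqref{eq:g}, with
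\[
\omega_0=|\beta_0-1|+\vartheta,\qquad\omega_r=|\beta_r|+\vartheta\Big(\binom pr+\gamma_r\Big)\quad(r\geq1).
\]
Indeed, $\sum_r\omega_r\leq(2^p+3)\vartheta\leq2^{p+1}\vartheta\leq1/(2G)$.
\end{proof}

We need bounds on $\sum_j\|Z_j\|$ and on $\bm\varphi^n$ that do not involve the size of $A$. Both come from the \emph{steepest increase property} of phase-type densities, conjectured by O'Cinneide \cite{OC} and proved by Yao \cite{Yao} (see also \cite{HHHT}):
\begin{quote}
Let $S$ be a non-singular $N\times N$ matrix with non-negative off-diagonal entries and non-positive column sums, let $\bv\geq0$, and let $f(t)=-\be^\tr S\exp(tS)\bv$. Then $t^{1-N}f(t)$ is non-increasing for $t>0$.
\end{quote}
If $A$ is irreducible, let $S$ be obtained by subtracting $\nu>0$ from the $i$-th diagonal entry of $A$. Then $S$ is non-singular and $f(t)=\nu(\exp(tS)\bv)_i$. Divide by $\nu$ and let $\nu\to0$. Since every $A$ is a limit of irreducible ones, we obtain in all cases that
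\begin{equation}\label{eq:yao}
\text{every entry of }\ t^{1-N}\exp(tA)\ \text{ is non-increasing for }t>0.
\end{equation}

We also use two classical inequalities on the unit circle. Spijker's lemma \cite{Spijker} states that $\oint|f'|\,|dw|\leq2\pi N\max_{|w|=1}|f|$ for a rational function $f$ of degree at most $N$ with no poles on the circle. Hardy's inequality \cite[Section 3.6]{Duren}, applied to $f'$, states that $\sum_{j\geq1}|f_j|\leq\frac12\oint|f'|\,|dw|$ if $f=\sum_jf_jw^j$ is analytic on the closed disc. Their combination below is a form of the comparison between peak and mean square gains in \cite{BD}.

\begin{lemma}\label{lem:kernel}
For every $A$ as above and every $h>0$,
\[
\|A\exp(tA)\|\leq\frac{2(N-1)}t\quad(t>0),\qquad\qquad\sum_{j\geq0}\|Z_j\|\leq26N^4.
\]
\end{lemma}
\begin{proof}
Let $U(t)=\exp(tA)$ and $d=N-1$. By \eqref{eq:yao}, $tU'\leq dU$. Each column of $U'$ has sum zero, so its norm is twice the sum of its positive entries. Hence $\|U'(t)\|\leq2d/t$ and $\|U''(t)\|=\|U'(t/2)^2\|\leq16d^2/t^2$.

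For $\re\lambda>0$ we have $A(\lambda I-A)^{-1}=\int_0^\infty\exp(-\lambda t)U'(t)\,dt$. Split the integral at $s=4d/|\lambda|$ and integrate by parts, passing to $U$ on $[0,s]$ and to $U''$ on $[s,\infty)$. This gives
\[
\|A(\lambda I-A)^{-1}\|\leq2+|\lambda|s+\frac{2d+16d^2}{|\lambda|s}=8d+\frac52\leq8N.
\]
For $|w|<1$,
\begin{equation}\label{eq:gen}
Z(w):=\sum_{j\geq0}Z_jw^j=(R-I)(I-wR)^{-1}=A(\lambda I-A)^{-1},\qquad\lambda=\frac{1-w}h.
\end{equation}
Each entry $f$ of $Z(w)$ is therefore rational of degree at most $N$ and bounded by $8N$ in the open disc. It thus has no poles on the closed disc, and $|f_0|\leq1$. The two inequalities above give $\sum_j|f_j|\leq1+8\pi N^2\leq26N^2$. Summing over the $N^2$ entries completes the proof.
\end{proof}

A component of a stiff system can decay arbitrarily fast, so the floor may be active. The next lemma shows that this costs no more than a truncation error.

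\begin{lemma}\label{lem:floor}
Let $\by(t)=\exp(tA)\by(0)$ with $\by(0)\geq0$, and let $\kappa\leq\kappa_N:=(4(N+p))^{1-p}$. Then $\|\bm\varphi^n\|\leq Ch^p\|A^p\by(0)\|$ for all $h>0$ and $n\geq k$, where $C$ depends only on $p$, $N$ and $k$.
\end{lemma}
\begin{proof}
Fix $1\leq r\leq k$ and let $\Delta=rh/N\leq t_n/N$. By \eqref{eq:yao},
\[
0\leq\by(t_n+l\Delta)\leq(1+l/N)^{N-1}\by(t_n)\leq3^l\by(t_n),\qquad l\geq0.
\]
We extrapolate backwards from these later times:
\[
\by(t_{n-r})=\sum_{l=0}^{p-1}\ell_l(-N)\,\by(t_n+l\Delta)+\bm\zeta_r.
\]
The formula is exact for polynomials of degree less than $p$, and $\|\by^{(p)}(t)\|\leq\|A^p\by(0)\|$ for $t\geq0$. Taylor's formula therefore gives $\|\bm\zeta_r\|\leq Ch^p\|A^p\by(0)\|$. Since $|\ell_l(-N)|\leq(N+p)^{p-1}\binom{p-1}l$, we obtain $\by(t_{n-r})\leq\kappa_N^{-1}\by(t_n)+|\bm\zeta_r|$. Multiplying by $\gamma_r$ and summing over $r$ shows that $\bm\varphi^n\leq\sum_r\gamma_r|\bm\zeta_r|$.
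\end{proof}

\subsection{Global stability and stiff convergence}
We can now prove the main result. Its scheme depends only on $p$ and $N$, and has $\mathcal O(N^{p+3})$ steps for fixed $p$.

\begin{theorem}\label{thm:linear}
Let $p,N\geq2$, $\kappa=\kappa_N$ and $m=26\cdot4^pN^4/\kappa$. There is a constant $C=C(p,N)$ such that, for every linear PDS of dimension $N$, every $h>0$ and all positive starting values, the scheme MPA$(p,m,\kappa)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every non-negative solution $\by(t)$,
\[
\sup_{n\geq0}\|\by^n-\by(t_n)\|\leq2E_{k-1}+Ch^p\|A^p\by(0)\|.
\]
\item For every steady state $\by^*\geq0$, $\ \sup_{n}\|\by^n-\by^*\|\leq2\max_{l<k}\|\by^l-\by^*\|$.
\item $\by^n$ converges, as $n\to\infty$, to the exact limit $\lim_{t\to\infty}\exp(tA)\by^{k-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:rec} with $G=26N^4$. Since $\|R\|=1$ and $\bm b^n=\bm0$, Lemma \ref{lem:kernel} gives
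\[
E_n\leq E_{k-1}+\tfrac12E_n+G\max_{k\leq l\leq n}\|\bm\rho^l\|.
\]
By \eqref{eq:quad} and Lemma \ref{lem:floor}, $\|\bm\rho^l\|$ is at most a constant times $h^p\|A^p\by(0)\|$. This proves (i), and (ii) is the case $\by(t)\equiv\by^*$.

For (iii), Lemma \ref{lem:kernel} shows that $R^n=I+\sum_{j<n}Z_j$ converges to a matrix $\Pi\geq0$, with $R\Pi=\Pi=\Pi^2$. Hence $\by^*=\Pi\by^{k-1}$ is a non-negative steady state, and $R^n(\by^{k-1}-\by^*)\to\bm0$. Since $I-R^n=-hA(R+\dots+R^n)$, the vector $\by^{k-1}-\by^*$ lies in the range of $A$. The first bound of Lemma \ref{lem:kernel} then gives $\exp(tA)\by^{k-1}\to\by^*$.

Now use \eqref{eq:rec} with $\by(t)\equiv\by^*$, for which $\bm\rho^n=\bm0$. The number $\mu=\limsup_n\|\er^n\|$ is finite by (ii), and $\limsup_n\|\bm g^n\|\leq\mu/(2G)$. As $\sum_j\|Z_j\|\leq G$, we get $\mu\leq\mu/2$. Therefore $\mu=0$.
\end{proof}

Starting values of the accuracy needed in (i) are obtained by applying \eqref{eq:start} to the Taylor polynomial of $\by$ of degree $p-1$. The quantity $\|A^p\by(0)\|$ equals $\sup_t\|\by^{(p)}(t)\|$. Thus (i) measures the error by the smoothness of the solution alone, while (ii) and (iii) also apply when an initial layer is not resolved.

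The same scheme handles nonlinear terms, provided that these are not stiff.

\begin{theorem}\label{thm:semi}
Apply the scheme of Theorem \ref{thm:linear} to \eqref{eq:split}. Assume \ref{h1}--\ref{h3} with $Q$ in place of $P$ and with $\Omega=\{\bv\geq0:\|\bv\|\leq2^p\eta\}$. Let $\Phi=\max_{k\leq n\leq T/h}\|\bm\varphi^n\|$. There are $h_0,C>0$, depending only on $p,N,L,K,T$ and not on $A$, such that for $h\leq h_0$
\[
\max_{0\leq n\leq T/h}\|\by^n-\by(t_n)\|\leq C\,(E_{k-1}+Hh^p+\Phi).
\]
If $\by'\geq-K'\by$ for some $K'\geq0$, and $K'kh\leq\log(1/\kappa)$, then $\Phi=0$.
\end{theorem}
\begin{proof}
All $\by^n$ and $\bs^n$ lie in $\Omega$, by Lemma \ref{lem:pos} and \eqref{eq:sigma}. Put $X=E_{k-1}+Hh^p+\Phi$. Lemma \ref{lem:sigma} gives $\|\bs^n-\by(t_n)\|\leq2^pE_{n-1}+X$.

By \eqref{eq:Fhat}, either $\hat F^n_{ij}=\tilde Q^n_{ij}$ or $\tilde Q^n_{ij}<\hat F^n_{ij}\leq0\leq\bar Q^n_{ij}$. In both cases
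\[
|\hat F^n_{ij}|\leq|\tilde Q^n_{ij}|,\qquad\qquad|\hat F^n_{ij}-\bar Q^n_{ij}|\leq|\tilde Q^n_{ij}-\bar Q^n_{ij}|.
\]
As in \eqref{eq:outflow}, the first inequality gives $\sum_i|\hat F^n_{ij}|\leq K(|\beta_0|+B/\kappa)\sigma^n_j$. The second, with \ref{h1} and \eqref{eq:quad}, gives
\[
\|\hat F^n-\bar Q^n\|_\Sigma\leq L|\beta_0|(2^pE_{n-1}+X)+LBE_{n-1}+cHh^p.
\]
Hence \eqref{eq:b} and \eqref{eq:L} imply $\|\bm b^n\|\leq C_3(E_n+X)$, with $C_3=C_3(p,N,L,K)$. Also $\|\bm\rho^n\|\leq(c+1)X$. Arguing as for Theorem \ref{thm:linear}, we obtain
\[
E_n\leq2E_{k-1}+2G(c+1)X+2hC_3\sum_{l=k}^n(E_l+X).
\]
For $4hC_3\leq1$ the discrete Gronwall inequality gives the estimate. The last assertion is part of Lemma \ref{lem:sigma}.
\end{proof}

For discretized diffusion equations the scheme should not depend on $N$. We say that $A$ satisfies \emph{detailed balance} if there is $\bm\pi>0$ with $a_{ij}\pi_j=a_{ji}\pi_i$ for all $i\neq j$. We write $\langle\bv,\bm w\rangle_\pi=\sum_iv_iw_i/\pi_i$, with norm $\|\cdot\|_\pi$. In this case Lemma \ref{lem:kernel} can be replaced by an $\ell^2$ maximal regularity estimate for the implicit Euler method (compare \cite{KLL}).

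\begin{theorem}\label{thm:balance}
Let $p\geq2$. Apply MPA$(p,2\cdot4^p,1/2)$ to a linear PDS of any dimension that satisfies detailed balance.
\begin{enumerate}[label=(\roman*)]
\item For every $h>0$, every non-negative steady state is Lyapunov stable, and for all positive starting values $\by^n\to\lim_{t\to\infty}\exp(tA)\by^{k-1}$.
\item Let $\by(0)\geq0$ and $A\by(0)\geq-K\by(0)$, with $K\geq0$ and $Kkh\leq\log2$. Then, for $T\geq kh$ and with $C$ depending only on $p$,
\[
\Big(h\sum_{0\leq n\leq T/h}\|\er^n\|_\pi^2\Big)^{1/2}\leq C\sqrt T\,\Big(\max_{l<k}\|\er^l\|_\pi+h^p\|A^p\by(0)\|_\pi\Big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The matrix $A$ is self-adjoint and negative semi-definite for $\langle\cdot,\cdot\rangle_\pi$. Hence $\|R\|_\pi\leq1$, $\|\exp(tA)\|_\pi\leq1$ and, by \eqref{eq:gen}, $\|Z(w)\|_\pi\leq1$ on the closed unit disc. By Parseval's identity, convolution with $(Z_j)$ has norm at most one on $\ell^2$ sequences. Lemma \ref{lem:rec} holds with $G=1$. Since $\|\cdot\|_\pi$ is monotone in the moduli of the entries, the number $X=(\sum_{n=0}^{\bar n}\|\er^n\|_\pi^2)^{1/2}$ satisfies, for every $\bar n\geq k$,
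\begin{equation}\label{eq:l2}
X\leq\sqrt k\max_{l<k}\|\er^l\|_\pi+\Big(\sum_{j=1}^{\bar n-k+1}\|R^j\er^{k-1}\|_\pi^2\Big)^{1/2}+\frac X2+\Big(\sum_{n=k}^{\bar n}\|\bm\rho^n\|_\pi^2\Big)^{1/2}.
\end{equation}

For (i), take $\by(t)\equiv\by^*=\Pi\by^{k-1}$ as in the proof of Theorem \ref{thm:linear}. Here $\Pi$ is the orthogonal projection onto $\ker A$. Then $\bm\rho^n=\bm0$ and $R^j\er^{k-1}$ decays geometrically, so that
\[
\sum_{n\geq0}\|\by^n-\by^*\|_\pi^2\leq C(p,h,A)\max_{l<k}\|\by^l-\by^*\|_\pi^2.
\]
This proves convergence. It also proves stability, because $\by^*$ is at least as close as $\by^{k-1}$ to any given steady state.

For (ii), $\by'+K\by=\exp(tA)(A\by(0)+K\by(0))\geq0$, so $\bm\varphi^n=\bm0$ by Lemma \ref{lem:sigma}. Hence $\|\bm\rho^n\|_\pi\leq(c+1)h^p\|A^p\by(0)\|_\pi$. Insert this in \eqref{eq:l2} with $\bar n=\lfloor T/h\rfloor$ and multiply by $\sqrt h$.
\end{proof}

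The condition in (ii) involves only the initial value and allows zero components. For the heat equation it is the discrete form of $u_0''\geq-Ku_0$.

\section{Stability barriers}\label{sec:barrier}
It is natural to ask whether Theorem \ref{thm:linear} holds with one scheme for all dimensions, or for stiff nonlinear rates. To answer this we consider all PWDs that are computed component by component from past values.

\begin{defn}
A scheme \eqref{eq:scheme} belongs to the class $\mathcal C_p$ if its LM method has order at least $p$ and $\sigma_j^n=s(y_j^{n-1},\dots,y_j^{n-k})$, where the positive function $s$ is independent of $h$ and of the rates, is $C^1$ near $(1,\dots,1)$, and satisfies
\begin{equation}\label{eq:class}
s(v(-h),\dots,v(-kh))=v(0)+\mathcal O(h^p)\qquad\text{for every polynomial $v$ with $v(0)>0$.}
\end{equation}
\end{defn}

Condition \eqref{eq:class} is the consistency condition of \cite[Theorems 3.1 and 3.2]{IMPV}. The PWDs \eqref{eq:sigma} give schemes of this class, because the floor is inactive near constant positive sequences. The following result is proved in Appendix A.

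\begin{theorem}\label{thm:barrier}
Fix the number of steps $k$.
\begin{enumerate}[label=(\roman*)]
\item There is $N_k$ such that, for every $N\geq N_k$ and every $k$-step scheme in $\mathcal C_3$, the steady state $\be$ of the cyclic system $y_i'=y_{i-1}-y_i$, $i\in\mathbb Z/N\mathbb Z$, is unstable for some $h>0$.
\item Let $d>2^k$. For every $k$-step scheme in $\mathcal C_1$, the steady state $(1,1)^\tr$ of the PDS with $p_{12}=y_2^d$ and $p_{21}=y_1^d$ is unstable for all sufficiently large $h$.
\end{enumerate}
\end{theorem}

In both examples the steady state attracts every positive exact solution of the same mass. Order three in (i) cannot be lowered to two. To see this, take the trapezoidal rule with a damped extrapolation: $k=2$, $\alpha_1=1$, $\beta_0=\beta_1=1/2$, $\alpha_2=\beta_2=0$ and
\begin{equation}\label{eq:second}
\sigma_j^n=y_j^{n-1}\Big(1+\frac{2\xi_j^n}{2+(\xi_j^n)^2}\Big),\qquad\xi_j^n=1-\frac{y_j^{n-2}}{y_j^{n-1}}.
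\end{equation}
These PWDs are positive and equal $2y_j^{n-1}-y_j^{n-2}+y_j^{n-1}\mathcal O(|\xi_j^n|^3)$. The scheme thus belongs to $\mathcal C_2$, and by Theorem \ref{thm:conv} it converges with order two to positive solutions. It has a Lyapunov function of the type used in Dahlquist's $G$-stability theory \cite[Section V.6]{HW}.

\begin{theorem}\label{thm:second}
Apply the scheme \eqref{eq:second}, with any $h>0$, to a linear PDS of any dimension that has a steady state $\bm\pi>0$ of mass $\eta$. Then
\[
V^n=\|\by^n-\bm\pi\|_\pi^2+\tfrac12\|\by^n-\by^{n-1}\|_\pi^2
\]
is non-increasing. If $A$ is irreducible, then $\by^n\to\bm\pi$ for all positive starting values of mass $\eta$.
\end{theorem}
\begin{proof}
The scheme reads $\by^n-\by^{n-1}=hA\bm z^n$, where, omitting the index of the component,
\[
z^n=(1-\theta)y^n,\qquad\theta=\frac{\xi}{2+2\xi+\xi^2}\in\Big(-2,\frac14\Big),\qquad\xi=\xi^n.
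\]
The identity $(2+2\xi+\xi^2)(2-2\xi+\xi^2)=4+\xi^4$ implies $4\theta^2\leq(1-4\theta)\xi^2$. Writing $y^n=(1+x)y^{n-1}$, we compute
\begin{multline*}
2z^n(y^n-y^{n-1})-\Big((y^n)^2-(y^{n-1})^2+\tfrac12(y^n-y^{n-1})^2-\tfrac12(y^{n-1}-y^{n-2})^2\Big)\\
=\tfrac12(y^{n-1})^2\big((1-4\theta)x^2-4\theta x+\xi^2\big)\geq0,
\end{multline*}
since the discriminant is non-positive. Divide by $\pi_j$ and sum over the components. Using $\|\by^n-\bm\pi\|_\pi^2=\|\by^n\|_\pi^2-\eta$ and $A\bm\pi=\bm0$, we get
\[
V^n-V^{n-1}\leq2h\langle\bm z^n,A\bm z^n\rangle_\pi=-h\sum_{i\neq j}a_{ij}\pi_j\Big(\frac{z_i^n}{\pi_i}-\frac{z_j^n}{\pi_j}\Big)^2\leq0.
\]
As $V^n\geq0$, the last sum tends to zero. If $A$ is irreducible, this gives $\bm z^n-c_n\bm\pi\to\bm0$ with $c_n=\be^\tr\bm z^n/\eta\geq3/4$. Consequently $\by^n-\by^{n-1}=hA\bm z^n\to\bm0$, while $\by^n\geq\bm z^n/3$ stays away from zero in each component. Hence $\xi_j^n\to0$ and $\bm z^n-\by^n\to\bm0$. It follows that $c_n\to1$ and $\by^n\to\bm\pi$.
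\end{proof}

\section{Application to test problems}\label{sec:tests}
We indicate what the theorems give for the problems of \cite[Section 4]{IMPV}. No numerical experiments are reported here.

\subsection{Nonlinear models and diffusion}
The algal bloom, Brusselator and epidemic models all satisfy \eqref{eq:natural}. The last two have vanishing initial components, which \cite{IMPV} replaces by the smallest positive normalized floating point number. For the PWDs \eqref{eq:sigma}, Theorem \ref{thm:extrap} justifies this practice in exact arithmetic, since the error constant does not depend on the size of the replacement.

The finite volume discretization of the heterogeneous diffusion equation has a symmetric matrix $A$. Theorem \ref{thm:balance} applies with $\bm\pi=\be$ and gives stability with no relation between $h$ and the mesh width.

\subsection{The embedded schemes on linear problems}
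The authors of \cite{IMPV} observe reduced efficiency on stiff problems. In fact, their schemes of orders $3$ to $6$ are not unconditionally stable. Suppose that level $q$ of the embedding uses the order $q$ method of \cite[Table 1]{IMPV}, and let $\beta^{(q)}(w)=\sum_r\beta_r^{(q)}w^r$. Linearize at a positive steady state of a linear PDS, along an eigenvector with eigenvalue $\lambda\neq0$, and put $z=h\lambda$. The perturbations $x^{(q)}$ of the levels satisfy $x^{(1)}=x^{n-1}/(1-z)$ and
\[
x^{(q)}=\sum_r\big(\alpha_r^{(q)}+z\beta_r^{(q)}\big)x^{n-r}+z\beta^{(q)}(1)\big(x^{(q)}-x^{(q-1)}\big),\qquad x^n=x^{(p)}.
\]
As $h\to\infty$, the characteristic equation for $x^n=w^{-n}$ tends to
\[
\psi(w):=1+\sum_{q=2}^p\frac{\beta^{(q)}(w)}{\beta^{(q)}(1)}=0.
\]
The tabulated coefficients give $\beta^{(2)}(w)=2w$ and $\beta^{(q)}(-1)<0<\beta^{(q)}(1)$ for $q=3,\dots,6$. For $3\leq p\leq6$ we thus have $\psi(-1)<0<\psi(0)$, and $\psi$ has a root in $(-1,0)$. Hence, for large $h$, these schemes make every positive steady state of every linear PDS with $A\neq0$ unstable.

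\section{Conclusions and perspectives}\label{sec:concl}
One linear system per step is enough for a modified Patankar multistep method to reach any order, uniformly up to the boundary of the positive orthant. In each fixed dimension it is also enough for global stability and stiffness-independent accuracy on all linear PDS. Within the classes $\mathcal C_p$, the dependence on the dimension is unavoidable for $p\geq3$, and unconditional stability cannot be extended to all nonlinear rates.

Several questions remain. The values of $m$ in Section \ref{sec:stiff} are sufficient but very large. Although $m$ does not affect the arithmetic cost of a step, it increases the storage, the starting phase and the error constant. Those theorems should therefore be read as existence results, and the least admissible number of steps is unknown. We have not removed the term $\Phi$ from Theorem \ref{thm:semi}, nor the condition on the initial value from Theorem \ref{thm:balance}(ii). Variable step sizes and stiff nonlinear kinetics of a fixed degree are also left open.

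\section*{Appendix A. Proof of the stability barriers}
\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Let $s_r$ be the partial derivatives of $s$ at $(1,\dots,1)$. Taking $v$ constant in \eqref{eq:class} gives $s(v,\dots,v)=v$, and so $\sum_rs_r=1$. In the class $\mathcal C_3$, the choices $v=1+t$ and $v=1+t^2$ also give $\sum_rrs_r=\sum_rr^2s_r=0$. By \eqref{eq:order},
\[
\bar\beta:=\sum_{r=0}^k\beta_r=\sum_{r=1}^kr\alpha_r\in[1,k].
\]

Both systems have rates $p_{ij}=a_{ij}y_j^d$ with $A\be=\bm0$, where $d=1$ in (i). Since $\bar\beta>0$, the positive part in \eqref{eq:scheme} is inactive near $\be$. The step map is therefore $C^1$ near this fixed point, and its linearization is
\[
\bm x^n=\sum_{r=1}^k\alpha_r\bm x^{n-r}+hA\sum_{r=0}^k\hat\beta_r\bm x^{n-r},\qquad\hat\beta_0=\bar\beta,\quad\hat\beta_r=d\beta_r+(d\beta_0-\bar\beta)s_r\quad(r\geq1).
\]
Note that $\sum_{r=0}^k\hat\beta_r=d\bar\beta$. An eigenvector of $A$ with eigenvalue $\lambda\neq0$ has zero sum, so it is a direction compatible with the conservation of mass. By the principle of linearized instability, $\be$ is unstable as soon as
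\[
\chi_z(\zeta)=(1-z\bar\beta)\zeta^k-\sum_{r=1}^k(\alpha_r+z\hat\beta_r)\zeta^{k-r},\qquad z=h\lambda,
\]
has a root outside the closed unit disc. If there is no such root, Vi\`ete's formulas give
\begin{equation}\label{eq:vieta}
|\alpha_r+z\hat\beta_r|\leq\binom kr|1-z\bar\beta|,\qquad\qquad|\chi_z(1)|\leq2^k|1-z\bar\beta|.
\end{equation}

In (ii), $\lambda=-2$ and $\chi_z(1)=2hd\bar\beta$. The second inequality in \eqref{eq:vieta} fails for large $h$, because $d>2^k$.

In (i), for a polynomial $u$ of degree at most two we have $\sum_rs_ru(-r)=u(0)$, and hence $\sum_{r=0}^k\hat\beta_ru(-r)=\sum_{r=0}^k\beta_ru(-r)$. Thus $(\alpha_r,\hat\beta_r)$ is an LM method of order at least three. Suppose that (i) is false. Then, along a sequence $N\to\infty$, there are $k$-step schemes in $\mathcal C_3$ for which $\chi_z$ has all its roots in the closed disc whenever
\[
z=h\big(\exp(2\pi\mathrm il/N)-1\big),\qquad h>0,\quad0<l<N.
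\]
These points fill the rays with arguments $\pi/2+\pi l/N$. Every $z$ with $\re z<0$ is therefore a limit of such points. Applying \eqref{eq:vieta} at points tending to $-1$ shows that the $\hat\beta_r$ are bounded.

A subsequence of the coefficients converges to an LM method of order at least three, with $\hat\beta_0=\sum_r\hat\beta_r\geq1$. By continuity of the roots, its polynomial $\chi_z$ has no root outside the closed unit disc for any $z$ with $\re z<0$. Its two generating polynomials have no common zero at $\zeta=1$, so cancelling common factors preserves the order. The result is an $A$-stable LM method of order at least three. This contradicts Dahlquist's second barrier, by which an $A$-stable LM method has order at most two \cite{Dahlquist}, \cite[Section V.1]{HW}.
\end{proof}

\end{document}
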